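\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Disjunction and existence properties in modal arithmetic without transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\NS}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\KF}{\mathbf{K4}}
\newcommand{\wK}{\mathbf{wK4}}
\newcommand{\SF}{\mathbf{S4}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Triv}{\mathbf{Triv}}
\newcommand{\Ver}{\mathbf{Verum}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\LB}{\mathcal{L}_A(\Box)}
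\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\dia}[1]{\langle#1\rangle}
\newcommand{\B}{\mathrm{B}}
\newcommand{\EB}{\exists\mathrm{B}}
\newcommand{\DB}{\Delta(\mathrm{B})}
\newcommand{\SB}{\Sigma(\mathrm{B})}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\MDP}{\mathrm{MDP}}
\newcommand{\MEP}{\mathrm{MEP}}

\begin{document}

\maketitle

\begin{abstract}
We study how much modal logic is needed for the equivalence of the modal disjunction property ($\MDP$) and the modal existence property ($\MEP$) of recursively enumerable theories.
Kurahashi and Okuda proved the equivalence over $\PA(\KF)$ and asked whether $\PA(\K)$ suffices.
First, we show that their equivalence of the $\SB$-disjunction and $\SB$-existence properties needs no modal axiom.
Then, we find the exact condition under which $\MDP$ yields $\MEP$ over $\PA(\K)$, and prove that $\KF$ can be replaced by every member of a descending chain of logics whose intersection is $\K$.
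It cannot be replaced by $\K$ itself.
Apart from vacuous cases, this chain gives the exact range of the equivalence among Lemmon--Scott logics and among logics with a single modal reduction principle.
For arbitrary finitely axiomatized logics, the question whether the equivalence holds is $\Pi^0_3$-complete.
Finally, we solve the other four problems of Kurahashi and Okuda.
\end{abstract}

\section{Introduction}

The disjunction property and the numerical existence property are two standard signs that a theory is constructive.
The second easily yields the first, and Friedman (\cite{Fri75}) discovered that the converse holds for every recursively enumerable (r.e.) extension of Heyting arithmetic.
In classical arithmetic the same phenomenon occurs at the level of $\Sigma_1$ formulas.
By a theorem of Guaspari (\cite{Gua79}), for consistent r.e.~extensions of Peano arithmetic $\PA$, the $\Sigma_1$ versions of both properties amount to $\Sigma_1$-soundness.

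Modal arithmetic, which goes back to Shapiro (\cite{Sha85}) and Reinhardt (\cite{Rei86}), has its own versions of these properties.
A theory $T$ has the \textit{modal disjunction property} ($\MDP$) if, whenever it proves a sentence $\Box\varphi\lor\Box\psi$, it proves $\varphi$ or $\psi$.
It has the \textit{modal existence property} ($\MEP$) if, whenever it proves a sentence $\exists x\Box\varphi(x)$, it proves some $\varphi(\num n)$.
Write $\PA(L)$ for arithmetic based on a normal modal logic $L$.
Friedman and Sheard (\cite{FS89}) showed that the two properties coincide for a class of theories including all r.e.~extensions of $\PA(\SF)$.
Kurahashi and Okuda (\cite{KO}) introduced the class $\B$ of boxed formulas and the modal analogues $\DB$ and $\SB$ of $\Delta_0$ and $\Sigma_1$.
Their main results are the following, where $\DP$ and $\EP$ stand for the disjunction and the existence property.
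\begin{itemize}
\item[(I)] For r.e.~extensions $T$ of $\PA(\K)$ with $T\nvdash\Box\bot$, the properties $\SB$-$\DP$, $\SB$-$\EP$, $\B$-$\EP$ and weak $\SB$-soundness are equivalent.
\item[(II)] For consistent r.e.~extensions of $\PA(\KF)$, the properties $\MDP$, $\MEP$ and $\SB$-soundness are equivalent.
\end{itemize}
As far as we know, these are the strongest results so far for normal modal arithmetic.
The theorem of Friedman and Sheard also covers some non-normal systems, but in the normal setting it assumes $\PA(\KF)+\Box\neg\Box\bot$ (see \cite[Remark 5.13]{KO}).
The paper \cite{KO} ends with five problems, one of which asks whether (II) holds over $\PA(\K)$.

Our aim is to find out how far the modal assumptions in (I) and (II) can be weakened.
Call a normal logic $L$ a \textit{Friedman--Sheard logic} if every r.e.~extension of $\PA(L)$ with $\MDP$ has $\MEP$.
For $k\geq2$, let
\[
\wK_k:=\K+\bigl(p\land\Box p\to\Box^2p\lor\Box^3p\lor\cdots\lor\Box^kp\bigr).
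\]
Thus $\wK_2$ is the familiar logic of weakly transitive frames.
These logics form a descending chain below $\KF$ with intersection $\K$.
We prove the following.
\begin{enumerate}
\item $\SB$-$\DP$, $\SB$-$\EP$ and weak $\SB$-soundness are equivalent for consistent r.e.~theories without any modal axiom (Theorem \ref{NoAx}).
\item An r.e.~extension of $\PA(\K)$ has $\MEP$ if and only if it has $\MDP$ and is closed under the rule $\exists x\Box\varphi(x)\,/\,\exists x\Box\Box\varphi(x)$ (Theorem \ref{Rule}).
\item Statement (II) holds over $\PA(\wK_k)$ for every $k$ (Theorem \ref{Weak}).
\item Statement (II) fails over $\PA(\K)$. It fails even if the axioms of $\SF$ are assumed for all sentences (Theorem \ref{Star}).
\item Suppose that $L$ is axiomatized by Lemmon--Scott axioms or by one modal reduction principle, and that some consistent r.e.~extension of $\PA(L)$ has $\MDP$. Then $L$ is a Friedman--Sheard logic if and only if it contains some $\wK_k$ (Theorem \ref{Class}).
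\item For finitely axiomatized logics, being a Friedman--Sheard logic is $\Pi^0_3$-complete, already among sublogics of $\KF$ (Theorem \ref{Complete}).
\end{enumerate}
By the last result, no criterion covering all normal logics can be arithmetically simpler than the definition.

The positive results refine the self-referential arguments of \cite{Fri75,FS89,KO}.
The negative results come from adding worlds with standard domain below given worlds.
This idea is familiar from Smory\'nski's work on Heyting arithmetic (\cite{Smo73}), from Shapiro's slash (\cite{Sha85}), and from proofs of the rule of disjunction in propositional modal logic (\cite{LS77}).
Our use of it rests on the fact that, without transitivity, an added world may see only finitely many old ones.

Section \ref{Sec:Pre} collects definitions and known facts.
Sections \ref{Sec:SB} and \ref{Sec:MDP} strengthen (I) and (II), respectively.
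Section \ref{Sec:Worlds} sets up the construction of counterexamples, and Section \ref{Sec:FS} applies it to Friedman--Sheard logics.
In Section \ref{Sec:App}, we solve the remaining problems of \cite{KO} and show that no arrow can be added to the diagram of that paper, which is condensed in Figure \ref{Fig}.
Section \ref{Sec:Prob} states what is left open.

\begin{figure}[ht]
\centering\small
$\begin{array}{c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c}
\MDP&\Rightarrow&\SB\text{-}\DP&\Rightarrow&\DB\text{-}\DP&\Rightarrow\cdots\Rightarrow\B^3\text{-}\DP\Rightarrow&\B\text{-}\DP&&\\
&&\Downarrow&&\Downarrow&&\Downarrow&&\\
&&\SB\text{-}\DC&\Rightarrow&\DB\text{-}\DC&\Longrightarrow&\B\text{-}\DC&\Rightarrow&\Sigma_1\text{-sound}
\end{array}$
\caption{The implications of \cite{KO} for r.e.~extensions of $\PA(\KF)$ not proving $\Box\bot$}\label{Fig}
\end{figure}

\section{Theories and properties}\label{Sec:Pre}

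We follow the notation of \cite{KO}, and quote its results by the numbering of the arXiv version.
The language $\LB$ is that of first-order arithmetic together with $\Box$.
The rules of every theory are modus ponens, generalization and necessitation.
The theory $\PA_\Box$ consists of $\PA$ and the logical and induction axioms for all $\LB$-formulas.
Universal instantiation is available for all terms, while identity axioms are assumed only for atomic formulas.
There is no modal axiom in $\PA_\Box$.

For a set $\Gamma$ of propositional modal formulas, $\K+\Gamma$ is the normal logic axiomatized by $\Gamma$.
The theory $\PA(\K+\Gamma)$ is obtained from $\PA_\Box$ by adding the universal closures of all instances of $\Box(p\to q)\to(\Box p\to\Box q)$ and of the members of $\Gamma$.
Its theorems depend only on the logic.
We put $\Triv:=\K+(\Box p\leftrightarrow p)$ and $\Ver:=\K+\Box\bot$.
For an r.e.~theory $T$, we fix a primitive recursive proof predicate $\Prf_T(x,y)$ and the associated provability predicate $\PR_T(x)$.
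Primitive recursive relations are represented by formulas that are $\Delta_1$ in $\PA$.

Let $\B$ be the class of formulas $\Box\varphi$, and let $\EB$ be the class of formulas $\exists x\Box\varphi$.
The class $\DB$ is the closure of $\Delta_0\cup\B$ under $\land$, $\lor$ and bounded quantifiers.
The class $\SB$ is the closure of $\Sigma_1\cup\B$ under $\land$, $\lor$, $\exists$ and bounded $\forall$.

\begin{definition}
Let $T$ be a theory, and let $\Gamma$ and $\Theta$ be classes of formulas.
\begin{itemize}
\item $T$ has \textit{$(\Gamma,\Theta)$-$\DP$} if it proves one disjunct of each provable sentence $\varphi\lor\psi$ with $\varphi\in\Gamma$ and $\psi\in\Theta$. We write $\Gamma$-$\DP$ when $\Theta=\Gamma$.
\item $T$ has \textit{$\B^n$-$\DP$} if it proves one disjunct of each provable sentence $\Box\varphi_1\lor\cdots\lor\Box\varphi_n$.
\item $T$ has \textit{$\Gamma$-$\EP$} if it proves some $\varphi(\num n)$ for each provable sentence $\exists x\varphi(x)$ with $\varphi\in\Gamma$.
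\item $T$ is closed under \textit{box elimination} if $T\vdash\Box\varphi$ implies $T\vdash\varphi$ for all sentences $\varphi$.
\item An r.e.~theory $T$ is \textit{$\Gamma$-$\DC$} if $T\vdash\varphi\lor\PR_T(\gn\varphi)$ implies $T\vdash\varphi$ for all $\Gamma$ sentences $\varphi$.
\end{itemize}
\end{definition}

For r.e.~$T$, the translations $\pi_T$ and $\rho_T$ replace each outermost boxed subformula $\Box\varphi(\vec x)$ by $\PR_T(\gn{\varphi(\vec{\dot x})})$ and by $\PR_T(\gn{\Box\varphi(\vec{\dot x})})$, respectively.
The theory $T$ is \textit{$\LB$-sound} if $\NS\models\pi_T(\varphi)$ for every provable sentence $\varphi$, and \textit{$\SB$-sound} if this holds for every provable $\SB$ sentence.
It is \textit{weakly $\SB$-sound} if $\NS\models\rho_T(\varphi)$ for every provable $\SB$ sentence $\varphi$.

\begin{fact}[\cite{KO}]\label{KOfacts}\leavevmode
\begin{enumerate}
\item $\PA(\K)$ proves $x=y\to(\varphi(x)\to\varphi(y))$ for every formula $\varphi$, and $\tau\to\Box\tau$ for every $\Sigma_1$ formula $\tau$ (Proposition 2.1, Theorem 2.8).
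\item $\PA(\Triv)$ and $\PA(\Ver)$ are conservative over $\PA$ (Corollaries 2.4, 2.7).
\item Let $T$ extend $\PA(\KF)$ and let $\alpha$ be a $\SB$ sentence. Then $T\vdash\alpha\to\Box\alpha$, and $T+\alpha\vdash\varphi$ implies $T\vdash\alpha\to\varphi$ (Theorem 3.5, Corollary 3.6).
\item An extension of $\PA(\K)$ has $\DB$-$\DP$ if and only if it has $\B^n$-$\DP$ for all $n\geq2$ (Proposition 4.2).
\item An r.e.~extension of $\PA(\K)$ not proving $\Box\bot$ is $\DB$-$\DC$ if and only if it has $(\DB,\Sigma_1)$-$\DP$ (Corollary 4.12).
\end{enumerate}
\end{fact}

We use the first clause without further mention.
The next two facts are applied to the arithmetical consequences of a theory.

\begin{fact}[Guaspari \cite{Gua79}]\label{Gua}
Every consistent r.e.~extension of $\PA$ with $\Sigma_1$-$\DP$ is $\Sigma_1$-sound.
\end{fact}

\begin{fact}[Kripke \cite{Kri62}]\label{Flex}
For every consistent r.e.~extension $T$ of $\PA$, there is a $\Sigma_1$ formula $\sigma_T(x)$ such that $\PA\vdash\sigma_T(x)\land\sigma_T(y)\to x=y$ and $T\nvdash\neg\sigma_T(\num n)$ for all $n$.
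\end{fact}

Throughout the paper, $\sigma(x)$ denotes $\sigma_{\PA}(x)$.
Every $\sigma(\num n)$ is false, since otherwise $\PA$ would refute $\sigma(\num{n+1})$.

\section{$\SB$-$\DP$ and $\SB$-$\EP$}\label{Sec:SB}

We begin with theories that have no modal axioms.
For numerals, induction makes up for the missing identity axioms.

\begin{lem}\label{Numeral}
For every formula $\varphi(x)$ and every $n$, $\PA_\Box\vdash x=\num n\to(\varphi(x)\leftrightarrow\varphi(\num n))$.
\end{lem}
\begin{proof}
We argue by induction on $n$, for all $\varphi$ at once.
Let $\theta(x)$ be the formula to be proved.
By the induction axiom, it suffices to prove $\theta(0)$ and $\theta(S(x))$.
If $n=0$, then $\theta(0)$ is a tautology, and $\theta(S(x))$ follows from $S(x)\neq0$.
If $n=m+1$, then $\theta(0)$ follows from $0\neq S(\num m)$, and $\theta(S(x))$ follows from the induction hypothesis for $m$ and $\varphi(S(x))$.
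\end{proof}

\begin{thm}\label{NoAx}
For any consistent r.e.~extension $T$ of $\PA_\Box$, the following are equivalent:
\begin{enumerate}
\item $T$ has $\SB$-$\DP$.
\item $T$ has $\SB$-$\EP$.
\item $T$ is weakly $\SB$-sound.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$:
By Fact \ref{Gua}, $T$ is $\Sigma_1$-sound.
Suppose $T\vdash\exists x\varphi(x)$, where $\varphi\in\SB$.
The Fixed Point Lemma for $\PA$ gives a $\Sigma_1$ formula $\nu(x)$ such that, for $\psi:\equiv\exists x(\varphi(x)\land\nu(x))$,
\[
\PA\vdash\nu(x)\leftrightarrow\forall y<x\,\neg\Prf_T(\gn\psi,y).
\]
Then $T\vdash\psi\lor\PR_T(\gn\psi)$.
By $\SB$-$\DP$ and $\Sigma_1$-soundness, $\psi$ has a $T$-proof $p$.
Hence $\PA\vdash\nu(x)\to x\leq\num p$, and Lemma \ref{Numeral} gives $T\vdash\varphi(\num0)\lor\cdots\lor\varphi(\num p)$.
By repeated use of $\SB$-$\DP$, some $\varphi(\num i)$ is provable.

$(2\Rightarrow3)$:
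Applying $\SB$-$\EP$ to $(x=0\land\alpha)\lor(x\neq0\land\beta)$ gives $\SB$-$\DP$.
In particular, $T$ is $\Sigma_1$-sound.
We show by induction on a $\SB$ sentence $\alpha$ that $T\vdash\alpha$ implies $\NS\models\rho_T(\alpha)$.
The case of $\Sigma_1$ sentences is $\Sigma_1$-soundness, and that of $\B$ sentences holds by the definition of $\rho_T$.
The cases of $\land$ and bounded $\forall$ are immediate.
Those of $\lor$ and $\exists$ follow from $\SB$-$\DP$ and $\SB$-$\EP$.

$(3\Rightarrow1)$:
For a $\SB$ sentence $\alpha$, the condition $\NS\models\rho_T(\alpha)$ implies $T\vdash\alpha$.
This follows by induction on $\alpha$, using Lemma \ref{Numeral} for bounded $\forall$ (cf.~\cite[Theorem 6.16]{KO}).
If $T\vdash\alpha\lor\beta$, then $\rho_T(\alpha)$ or $\rho_T(\beta)$ is true, and so $\alpha$ or $\beta$ is provable.
\end{proof}

Over $\PA(\K)$, the disjunction property for a much smaller class of sentences is enough.
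We need two lemmas.

\begin{lem}\label{Merge}
For any formulas $\varphi(x)$ and $\psi(x)$, there is a formula $\chi(z)$ such that for all $j$,
\[
\PA(\K)\vdash\exists z\Box^j\chi(z)\leftrightarrow\exists x\Box^j\varphi(x)\lor\exists x\Box^j\psi(x).
\]
In particular, finite disjunctions of $\B$ and $\EB$ sentences are equivalent to $\EB$ sentences.
\end{lem}
\begin{proof}
Let $\chi(z)$ be $\exists x\bigl((z=2x\land\varphi(x))\lor(z=2x+1\land\psi(x))\bigr)$.
Then $\PA(\K)$ proves $\Box^j\chi(2x)\leftrightarrow\Box^j\varphi(x)$ and $\Box^j\chi(2x+1)\leftrightarrow\Box^j\psi(x)$.
\end{proof}

The next lemma serves only to prove the implication $(2\Rightarrow3)$ of Theorem \ref{Small}, which is due to Kurahashi and Okuda.
We include it because witnesses must be allowed to depend on the variable of a bounded universal quantifier, whereas \cite[Definition 5.7]{KO} uses the same witnesses for all its values.

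\begin{lem}\label{Normal}
For every $\SB$ formula $\alpha$, there are a primitive recursive formula $\delta$ and a formula $\chi$ such that $\PA(\K)\vdash\alpha\leftrightarrow\exists y(\delta\land\Box\chi)$.
\end{lem}
\begin{proof}
For a primitive recursive function $f$, let $\chi(f(y))$ abbreviate $\exists z(f(y)=z\land\chi(z))$.
Since $f(y)=z$ is $\Sigma_1$, $\PA(\K)$ proves $f(y)=z\to(\Box\chi(f(y))\leftrightarrow\Box\chi(z))$.
So we may code sequences under $\Box$ in the usual way.

We argue by induction on $\alpha$.
For a $\Sigma_1$ formula take $\chi:\equiv\top$, and for a $\B$ formula take $\delta:\equiv\top$.
For $\land$ and $\exists$, use pairing and the distribution of $\Box$ over $\land$.
For $\alpha_0\lor\alpha_1$, take
\[
\delta:\equiv\bigvee_{i<2}\bigl((y)_0=\num i\land\delta_i((y)_1)\bigr),\qquad
\chi:\equiv\bigwedge_{i<2}\bigl((y)_0=\num i\to\chi_i((y)_1)\bigr).
\]
For bounded $\forall$, induction on the bound in $\PA(\K)$ proves both $\forall z<t\,\Box\theta\leftrightarrow\Box\forall z<t\,\theta$ and
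\[
\forall z<t\,\exists y\bigl(\delta(z,y)\land\Box\chi(z,y)\bigr)\leftrightarrow\exists s\,\forall z<t\bigl(\delta(z,(s)_z)\land\Box\chi(z,(s)_z)\bigr).
\]
Together these give the required form.
\end{proof}

\begin{thm}\label{Small}
For any r.e.~extension $T$ of $\PA(\K)$ with $T\nvdash\Box\bot$, the following are equivalent:
\begin{enumerate}
\item $T$ has $(\EB,\B)$-$\DP$.
\item $T$ has $\B$-$\EP$.
\item $T$ satisfies the conditions of Theorem \ref{NoAx}.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$:
Suppose $T\vdash\exists x\Box\varphi(x)$.
By the Fixed Point Lemma, take an arithmetical formula $\theta(y)$ such that
\[
\PA\vdash\theta(y)\leftrightarrow\Prf_T(\gn\alpha,y)\land\forall z\leq y\,\neg\Prf_T(\gn\beta,z),
\]
where $\alpha:\equiv\exists x\Box\bigl(\varphi(x)\land\forall y<x\,\neg\theta(y)\bigr)$ and $\beta:\equiv\Box\exists y\theta(y)$.
Both $\exists y\theta(y)$ and $\forall y<x\,\neg\theta(y)$ are $\Sigma_1$ in $\PA$.
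So, in $T$, the sentence $\exists y\theta(y)$ implies $\beta$ and its negation implies $\alpha$.
By Clause 1, $\alpha$ or $\beta$ is provable.

If $\exists y\theta(y)$ were false, then $\beta$ would have a proof below which there is no proof of $\alpha$.
Then $\PA\vdash\neg\exists y\theta(y)$, and $T\vdash\beta$ would give $T\vdash\Box\bot$.
Hence $\theta(\num p)$ is true for some $p$.
It follows that $T\vdash\alpha$, and therefore $T\vdash\exists x(\Box\varphi(x)\land\Box\,x\leq\num p)$.
The formulas $x>\num p$ and $\Box\,x\leq\num p$ together imply $\Box\bot$, and hence $\Box\varphi(\num0)$.
Thus $T\vdash\bigvee_{i\leq p}\Box\varphi(\num i)$.
By Lemma \ref{Merge} and repeated use of Clause 1, some $\Box\varphi(\num i)$ is provable.

$(2\Rightarrow3)$:
Suppose $T\vdash\exists x\alpha(x)$, where $\alpha\in\SB$, and take $\delta$ and $\chi$ from Lemma \ref{Normal}.
Then $T\vdash\exists x\exists y\Box(\delta(x,y)\land\chi(x,y))$.
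By pairing and $\B$-$\EP$, $T\vdash\Box(\delta(\num n,\num m)\land\chi(\num n,\num m))$ for some $n$ and $m$.
Since $T\nvdash\Box\bot$, the sentence $\delta(\num n,\num m)$ is true.
Hence $T\vdash\alpha(\num n)$, and $T$ has $\SB$-$\EP$.

$(3\Rightarrow1)$: This holds because $\EB\cup\B\subseteq\SB$.
\end{proof}

\section{$\MDP$ and $\MEP$ without transitivity}\label{Sec:MDP}

We first identify exactly what has to be added to $\MDP$ in order to obtain $\MEP$.

\begin{thm}\label{Rule}
For any consistent r.e.~extension $T$ of $\PA(\K)$, the following are equivalent:
\begin{enumerate}
\item $T$ has $\MEP$.
\item $T$ is $\SB$-sound.
\item $T$ has $\MDP$, and $T$ proves the sentence $\exists x\Box\Box\varphi(x)$ whenever it proves $\exists x\Box\varphi(x)$.
\end{enumerate}
\end{thm}
\begin{proof}
Each clause implies closure under box elimination, so we may assume this closure.
Then $T\nvdash\Box\bot$, the properties $\MDP$ and $\MEP$ coincide with $\B$-$\DP$ and $\B$-$\EP$, and $\pi_T$ and $\rho_T$ agree in $\NS$.
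Hence Theorem \ref{Small} shows that Clauses 1 and 2 are equivalent and imply $\MDP$ (cf.~\cite[Section 6]{KO}).
The rule in Clause 3 follows from $\MEP$ by necessitation.

Assume Clause 3, and suppose $T\vdash\exists x\Box\varphi(x)\lor\Box\psi$.
By Lemma \ref{Merge} for $j=1,2$ and the rule, $T\vdash\exists x\Box\Box\varphi(x)\lor\Box\Box\psi$.
Hence $T\vdash\Box\exists x\Box\varphi(x)\lor\Box\Box\psi$.
By $\MDP$, $T$ proves $\exists x\Box\varphi(x)$ or $\Box\psi$.
So $T$ has $(\EB,\B)$-$\DP$, and Theorem \ref{Small} gives $\MEP$.
\end{proof}

We turn to the logics $\wK_k$.
Clearly $\KF\supseteq\wK_2\supseteq\wK_3\supseteq\cdots$.
Every non-theorem of $\K$ is refuted in a finite irreflexive intransitive tree, and such a tree validates $\Box^k\bot$ for large $k$.
Hence $\bigcap_k\wK_k=\K$.

\begin{lem}\label{MDPfacts}
Let $T$ be a consistent r.e.~extension of $\PA(\K)$ with $\MDP$.
\begin{enumerate}
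\item If $T$ proves a sentence $\Box\alpha_1\lor\Box^2\alpha_2\lor\cdots\lor\Box^n\alpha_n$, then it proves some $\alpha_i$.
\item If $\theta$ is a sentence and $T\vdash\tau\lor\Box(\tau\to\theta)$ for every $\Sigma_1$ sentence $\tau$, then $T\vdash\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
1. We use induction on $n$.
The case $n=1$ is box elimination.
For $n>1$, the given sentence implies $\Box\alpha_1\lor\Box(\Box\alpha_2\lor\cdots\lor\Box^{n-1}\alpha_n)$, to which $\MDP$ applies.

2. Since $\Sigma_1$ sentences imply their own necessity, $T$ has $\Sigma_1$-$\DP$, and so it is $\Sigma_1$-sound.
Take a $\Sigma_1$ sentence $\tau$ with $\PA\vdash\tau\leftrightarrow\PR_T(\gn{\tau\to\theta})$.
We have $T\vdash\Box\tau\lor\Box(\tau\to\theta)$, so $T$ proves $\tau$ or $\tau\to\theta$.
In either case $\tau$ is true.
Hence $T$ proves both $\tau$ and $\tau\to\theta$.
\end{proof}

\begin{thm}\label{Weak}
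Let $k\geq2$.
For any consistent r.e.~extension $T$ of $\PA(\wK_k)$, the properties $\MDP$, $\MEP$ and $\SB$-soundness are equivalent.
\end{thm}
\begin{proof}
By Theorems \ref{Small} and \ref{Rule}, it suffices to derive $\EB$-$\DP$ from $\MDP$.

Fix a $\Sigma_1$ sentence $\tau$ and a formula $\varphi(x)$.
Put $\psi_j:\equiv\tau\to\Box^j\varphi(x)$.
Since $\PA(\K)\vdash\tau\to\Box^l\tau$, we have $\PA(\K)\vdash\Box^l\psi_j\to\psi_{j+l}$.
Also, $\neg\tau$ implies $\psi_j$.
So the axiom of $\wK_k$, applied to $\psi_j$, gives
\[
T\vdash\neg\tau\land\Box\psi_j\to\Box\psi_{j+1}\lor\cdots\lor\Box\psi_{j+k-1}.
\]
Starting from $\Box\varphi(x)\to\Box\psi_0$ and using this three times, we get
\[
T\vdash\neg\tau\land\Box\varphi(x)\to\bigvee_{j=3}^{3k-3}\Box\bigl(\tau\to\Box^j\varphi(x)\bigr).
\]
For a sentence $\alpha$, let $\alpha^+:\equiv\bigvee_{i=1}^{3k}\Box^i\alpha$.
If $\alpha$ is $\exists x\Box\varphi(x)$ and $3\leq j\leq3k-3$, then $\Box^j\varphi(x)$ implies $\Box\Box^{j-2}\alpha$, and hence $\Box\alpha^+$.
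Therefore every $\EB$ sentence $\alpha$ satisfies
\[
T\vdash\neg\tau\land\alpha\to\Box(\tau\to\Box\alpha^+).
\]

Now let $T\vdash\alpha\lor\beta$, where $\alpha$ and $\beta$ are $\EB$ sentences.
For every $\Sigma_1$ sentence $\tau$, we obtain $T\vdash\tau\lor\Box(\tau\to\Box\alpha^+\lor\Box\beta^+)$.
By Lemma \ref{MDPfacts}.2, $T\vdash\Box\alpha^+\lor\Box\beta^+$.
By $\MDP$, $T$ proves $\alpha^+$ or $\beta^+$.
By Lemma \ref{MDPfacts}.1, it proves $\alpha$ or $\beta$.
\end{proof}

\section{Adding standard worlds}\label{Sec:Worlds}

Let $T$ be a consistent extension of $\PA(\K)$.
A \textit{$T$-world} is a maximal propositionally consistent set of sentences containing all sentences provable in $T$.
Let $X_T$ be the set of $T$-worlds, and put $u\mathrel{R_T}v$ if $\{\varphi\mid\Box\varphi\in u\}\subseteq v$.
As in propositional modal logic, a sentence is provable if and only if it belongs to all $T$-worlds, and $\Box\varphi\in u$ if and only if $\varphi$ belongs to all $R_T$-successors of $u$.
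In a frame, $R(u)$ denotes the set of successors of $u$, and we say that $u$ \textit{sees} them.

\begin{definition}
An \textit{expansion} of $X_T$ is a frame $(X_T\sqcup W,R)$ such that $R(u)=R_T(u)$ for all $u\in X_T$.
The points of $X_T$ are called \textit{old}, and those of $W$ \textit{new}.
An old point \textit{forces} exactly its members.
At a new point $w$, forcing is defined by recursion on sentences:
\begin{itemize}
\item atomic sentences have their truth values in $\NS$, and the connectives are classical;
\item the quantifiers range over the numerals;
\item $w\Vdash\Box\varphi$ if and only if $v\Vdash\varphi$ for all $v\in R(w)$.
\end{itemize}
\end{definition}

The clauses for the connectives and for $\Box$ hold at old points too.
So if a propositional modal formula is valid at a new point $w$ of the frame, then $w$ forces the universal closures of all its $\LB$-instances.

\begin{lem}\label{Sound}
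Let $U=\PA(\K)+\Gamma$ be a subtheory of $T$, where $\Gamma$ is a set of sentences.
If all new points of an expansion of $X_T$ force all members of $\Gamma$, then they force all sentences provable in $U$.
\end{lem}
\begin{proof}
If a closed term $t$ has value $n$, then every point forces $\varphi(t)\leftrightarrow\varphi(\num n)$.
For old points this is Fact \ref{KOfacts}.1, and for new points it follows by induction on $\varphi$.

We show by induction on proofs that all new points force all numerical instances of the theorems of $U$.
The logical axioms are forced, by the preceding remark in the case of universal instantiation.
The arithmetical axioms are true in $\NS$, and the induction axioms are forced because the quantifiers range over the numerals.
The distribution axiom is valid in every frame.
Modus ponens and generalization are immediate.
Finally, suppose that $\Box\varphi$ is inferred from $\varphi$.
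Each numerical instance of $\varphi$ is forced at the new points by the induction hypothesis, and at the old points because $T\vdash\varphi$.
So the corresponding instance of $\Box\varphi$ is forced.
\end{proof}

We first check that Theorem \ref{Weak} covers more consistent theories with $\MDP$ as $k$ grows.

\begin{prop}
For every $k\geq2$, the theory $\PA(\wK_k)$ has $\MEP$ and is strictly stronger than $\PA(\wK_{k+1})$.
\end{prop}
\begin{proof}
Let $T:=\PA(\wK_k)$, and add one new point $w$ with $R(w)=X_T$.
The formula $\Box p\to\Box\Box p$ is valid at $w$, so $w$ forces all theorems of $T$.
If $T\vdash\exists x\Box\varphi(x)$, then some $\varphi(\num n)$ belongs to all $T$-worlds, and hence is provable.

For the second claim, take new points $w_0,\ldots,w_k$, where $w_i$ sees only $w_{i+1}$ for $i<k$ and $w_k$ sees nothing.
They force $\Box^{k+1}\bot$, and hence the theorems of $\PA(\wK_{k+1})$.
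The axiom of $\wK_k$ fails at $w_0$ for $p:=\Diamond^{k-1}\top$.
\end{proof}

We say that $T$ has \textit{full $\MDP$} if, whenever it proves a sentence $\Box\varphi_1\lor\cdots\lor\Box\varphi_n$ with $n\geq1$, it proves some $\varphi_i$.
This amounts to $\DB$-$\DP$ together with box elimination.

\begin{prop}\label{Criterion}
Let $U$ be an extension of $\PA(\K)$ that is a subtheory of $\PA(\Triv)$ or of $\PA(\Ver)$, and let $T:=U+\exists x\Box\neg\sigma(x)$.
Suppose that for every finite $F\subseteq X_T$ there is an expansion of $X_T$ in which
\begin{enumerate}
\item every new point forces the axioms of $U$ and sees only finitely many old points;
\item some new point sees all members of $F$.
\end{enumerate}
Then $T$ has full $\MDP$ but does not have $\MEP$.
\end{prop}
\begin{proof}
Both $\PA(\Triv)$ and $\PA(\Ver)$ prove $\exists x\Box\neg\sigma(x)$.
So $T$ is conservative over $\PA$, and proves no $\neg\sigma(\num n)$.
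Hence $\MEP$ fails.

Suppose that none of the sentences $\varphi_1,\ldots,\varphi_m$ is provable.
Choose a finite $F$ such that each $\varphi_i$ is omitted by some member of $F$, and take an expansion as in the statement.
A new point forces no $\sigma(\num n)$, and an old point forces at most one.
By Clause 1, every new point forces $\exists x\Box\neg\sigma(x)$, and hence all theorems of $T$.
The point in Clause 2 forces no $\Box\varphi_i$.
Thus $T\nvdash\bigvee_i\Box\varphi_i$.
\end{proof}

For $U=\PA(\K)$, one new point $w$ with $R(w)=F$ suffices.
With Theorems \ref{Small} and \ref{Rule}, this answers \cite[Problem 7.3]{KO} negatively.

\begin{cor}\label{NotK}
The theory $\PA(\K)+\exists x\Box\neg\sigma(x)$ has full $\MDP$.
It has neither $\MEP$ nor $\SB$-$\DP$, and it is not $\SB$-sound.
\end{cor}

In particular, $(\EB,\B)$-$\DP$ cannot be replaced by $\DB$-$\DP$ in Theorem \ref{Small}, and the rule cannot be dropped from Theorem \ref{Rule}.

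\section{Friedman--Sheard logics}\label{Sec:FS}

Every extension of a Friedman--Sheard logic is again such a logic.
We call $L$ \textit{degenerate} if no consistent r.e.~extension of $\PA(L)$ has $\MDP$.
Degenerate logics are Friedman--Sheard logics vacuously.
No sublogic of $\SF$ is degenerate, since $\PA(\SF)$ has $\MDP$ (\cite{Sha85}).

The first subsection strengthens Corollary \ref{NotK}.
The second determines the Friedman--Sheard logics in several standard classes, and the third treats arbitrary finite axiomatizations.

\subsection{A counterexample close to $\PA(\SF)$}

A \textit{modality} is a finite word $M$ over $\{\Box,\Diamond\}$.
Let $M^d$ be obtained by interchanging the two letters.
A \textit{reduction principle} is a formula $Mp\to Np$.
It axiomatizes the same logic as its \textit{dual} $N^dp\to M^dp$.
The \textit{transitivity principles} are $\Box p\to\Box^kp$ and $\Diamond^kp\to\Diamond p$ for $k\geq2$.

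We divide the modalities into five \textit{types}.
The empty word has type $\varepsilon$.
Nonempty words consisting only of boxes, or only of diamonds, have type $\Box$ or $\Diamond$, respectively.
A word containing both letters has type $\Box\Diamond$ if it begins with $\Box$, and type $\Diamond\Box$ otherwise.
The types are partially ordered by
\[
\Box<\varepsilon<\Diamond,\qquad\Box<\Box\Diamond<\Diamond\Box<\Diamond.
\]
We call $Mp\to Np$ \textit{increasing} if the type of $M$ is at most that of $N$.
Let $L^*$ be the logic axiomatized by all increasing principles other than the transitivity principles.
For example, $L^*$ contains $\Box p\to p$, $\Box^2p\to\Box^3p$ and the McKinsey axiom $\Box\Diamond p\to\Diamond\Box p$.

A point $z$ of a frame is \textit{final} if $R(z)=\{z\}$.

\begin{lem}\label{Frame}
Let $(Z,R)$ be a reflexive frame in which every point sees a final point.
If $w$ sees all final points and $R^2(w)=Z$, then all axioms of $L^*$ are valid at $w$.
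\end{lem}
\begin{proof}
At a final point, every $Mp$ has the same truth value as $p$.
Let $M$ have type $\Box\Diamond$.
If $Mp$ holds at $w$, then $p$ holds at all final points, since $w$ sees them.
The converse holds since every point sees a final point.
Dually, if $M$ has type $\Diamond\Box$, then $Mp$ holds at $w$ exactly when $p$ holds at some final point.
For $k\geq2$, $\Box^kp$ holds at $w$ exactly when $p$ holds everywhere, and $\Diamond^kp$ exactly when $p$ holds somewhere.

Thus at $w$, for $k\geq2$, each formula in the lists
\[
\Box^kp,\ \Box p,\ p,\ \Diamond p,\ \Diamond^kp\qquad\text{and}\qquad\Box p,\ \Box\Diamond p,\ \Diamond\Box p,\ \Diamond p
\]
implies the next one.
With the equivalences above, this covers every axiom of $L^*$.
\end{proof}

\begin{thm}\label{Star}
There is an r.e.~theory $T^*$ between $\PA(L^*)$ and $\PA(\Triv)$ which proves $\Box\varphi\to\Box\Box\varphi$ for every sentence $\varphi$, has full $\MDP$, and does not have $\MEP$.
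In particular, no sublogic of $L^*$ is a Friedman--Sheard logic.
\end{thm}
\begin{proof}
Let $\xi(x):\equiv\neg\sigma(x)\land\forall y(\Diamond\sigma(y)\leftrightarrow y=x)$.
Let $T^*$ be $\PA(L^*)$ together with the following axioms:
\begin{itemize}
\item[(a)] $\Box\psi\to\Box\Box\psi$, for all sentences $\psi$;
\item[(b)] $\Diamond\bigwedge_{i\leq n}(\psi_i\to\Box\psi_i)$, for all sentences $\psi_0,\ldots,\psi_n$;
\item[(c)] $\exists x\Box\neg\xi(x)$.
\end{itemize}
Since $\PA(\Triv)$ refutes $\xi(x)$, it contains $T^*$.

The frame $X:=X_{T^*}$ is reflexive.
So a world containing $\psi\to\Box\psi$ for all sentences $\psi$ is final.
By (b) and compactness, every world sees such a world.
Let $\Fin$ be the set of final worlds.
For each $n$, choose a $\PA(\Triv)$-world $f_n$ containing $\sigma(\num n)$; it belongs to $\Fin$.
In any expansion, each point forces at most one $\xi(\num n)$.
A final point forces none, and neither does a point that sees both $f_0$ and $f_1$.

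\textit{Failure of $\MEP$.}
Fix $n$, and add one new point $w$ with $R(w)=\{w,f_n\}$.
It generates a reflexive transitive frame with two points.
By Lemma \ref{Frame} for this frame, $w$ forces the axioms of $\PA(L^*)$.
It also forces (a), (b), $\Box\neg\xi(\num{n+1})$ and $\xi(\num n)$.
By Lemma \ref{Sound}, $T^*\nvdash\neg\xi(\num n)$.
In view of (c), $\MEP$ fails.

\textit{Full $\MDP$.}
Suppose $T^*\vdash\bigvee_{i\leq m}\Box\varphi_i$, although no $\varphi_i$ is provable.
Fix a proof, and let $\Psi$ be the finite set of sentences $\psi$ for which (a) is used in it.
Choose a finite $F\subseteq X$ such that every unprovable sentence in $\Psi\cup\{\varphi_0,\ldots,\varphi_m\}$ is omitted by some member of $F$.
Add the new points $W:=\{w_u\mid u\in X\}$, with
\[
R(w_u):=W\cup\Fin\cup F\cup\{u\}.
\]
Lemma \ref{Frame} applies to each $w_u$, so $w_u$ forces the axioms of $\PA(L^*)$.
It forces (b) because it sees a final point.
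No point of $W\cup\Fin$ forces any $\xi(\num n)$, and $F\cup\{u\}$ is finite.
So $w_u$ forces (c).

It remains to check (a) for $\psi\in\Psi$.
If $\psi$ is unprovable, then $w_u\nVdash\Box\psi$ by the choice of $F$.
If $\psi$ is provable and $w_u\Vdash\Box\psi$, then $\psi$ is forced throughout $X$ and $W$, and so $w_u\Vdash\Box\Box\psi$.
By Lemma \ref{Sound}, applied to the axioms used in the proof, $w_u\Vdash\bigvee_{i\leq m}\Box\varphi_i$.
This contradicts the choice of $F$.
\end{proof}

So in (II) it is essential that $\Box\varphi\to\Box\Box\varphi$ is assumed for formulas with free variables.

\subsection{Classification}

Inspection of the pairs of types shows that a reduction principle which is not increasing has, up to duality, one of the following forms:
\begin{itemize}
\item[(D)] $p\to\Box Np$ or $\Diamond Mp\to\Box Np$;
\item[(E)] $\Diamond^jp\to Np$, where $j\geq0$ and $N$ has type $\Diamond\Box$.
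\end{itemize}
Indeed, let the principle be $Mp\to Np$.
If $M$ has type $\Box$, it is increasing.
If $M$ has type $\Box\Diamond$, it is increasing or dual to (E).
Otherwise $M$ is empty or begins with $\Diamond$.
Then the principle is increasing or of the form (E) if $N$ begins with $\Diamond$, and it is trivial or, up to duality, of the form (D) if $N$ does not.

\begin{lem}\label{Degenerate}
Every logic containing a principle of the form (D) is degenerate.
\end{lem}
\begin{proof}
Suppose that a consistent r.e.~extension $T$ has $\MDP$.
Put $\tau_i:\equiv\sigma_T(\num i)$ for $i=0,1$.
We claim that $T\nvdash Q\neg\tau_i$ for every modality $Q$.
If $Q$ contains no diamond, this follows from box elimination.
Otherwise $T\vdash Q\neg\tau_i$ would give $T\vdash\Diamond\top$, again by box elimination.
Then $T$ proves $\Box\varphi\to\Diamond\varphi$ for every $\varphi$, and so $T\vdash\tau_i\to Q^d\tau_i$ by induction on $Q$.
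As $Q^d\tau_i$ is equivalent to $\neg Q\neg\tau_i$, we get $T\vdash\neg\tau_i$, a contradiction.
Since $\tau_0$ implies $\neg\tau_1$, the claim also gives $T\nvdash Q\tau_0$.

Substitute $\neg\tau_0$ for $p$ in the principle.
We find that $T$ proves $\Box\tau_0\lor\Box N\neg\tau_0$ or $\Box M^d\tau_0\lor\Box N\neg\tau_0$.
Either contradicts $\MDP$.
\end{proof}

\begin{lem}\label{Exceptional}
If $L$ is axiomatized by a single principle of the form (E) and is not degenerate, then $L$ is not a Friedman--Sheard logic.
\end{lem}
\begin{proof}
We apply Proposition \ref{Criterion} to $U:=\PA(L)$, which is a subtheory of $\PA(\Triv)$.
Let $F$ be given, and write $N=\Diamond^k\Box N'$ with $k\geq1$.

If $j\geq1$, add new points $w$ and $z$ with $R(w)=F\cup\{w,z\}$ and $R(z)=\emptyset$.
The principle is valid at $z$ because $\Diamond^jp$ is false there, and at $w$ because $\Diamond^k\Box\bot$ is true there.

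Now let $j=0$.
Take a consistent r.e.~extension $T_0$ of $\PA(L)$ with $\MDP$, and let $Y:=X_{T_0}$.
Since $N$ begins with $\Diamond$, every point of $Y$ has a successor.
We use the usual canonicity argument (cf.~\cite{BRV01}): for $u,v\in Y$, if $Q\varphi\in u$ for all $\varphi\in v$, then $Qp$ holds at $u$ under the valuation making $p$ true only at $v$.
This follows by induction on the modality $Q$.
In the case $Q=\Diamond Q'$, the set $\{Q'\varphi\mid\varphi\in v\}$ is downward directed, so by compactness some successor of $u$ contains it.

Consider the game which starts at $v\in Y$ and reads $N$ from left to right.
Player I moves to a successor at each $\Diamond$, and player II does so at each $\Box$.
Taking $u=v$ and $Q=N$ above, we see that I has a strategy which ends every play at $v$.

Put $\tau_i:\equiv\sigma_{T_0}(\num i)$.
By $\MDP$, some $y\in Y$ contains $\Diamond\tau_0\land\Diamond\tau_1$.
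Then $\tau_0\notin y$, while some successor $z$ of $y$ contains $\tau_0$.
Since $\Sigma_1$ sentences pass to successors, $y$ is not reachable from $z$.
In a play following I's strategy for $v$, player II never has to move at $y$.
Otherwise II could move to $z$, and then $v$, and hence $y$, would be reachable from $z$.

So the strategies remain winning if further edges leaving $y$ are added.
Take a copy of the frame $Y$ as the set of new points, and let the copy of $y$ see the members of $F$ in addition.
Then $p\to Np$ is valid at all new points, as required.
\end{proof}

The \textit{Lemmon--Scott axioms} are the principles $\Diamond^a\Box^bp\to\Box^c\Diamond^dp$ (\cite{LS77}).
By a \textit{box clause} we mean a formula $\bigwedge_{i\in I}\Box^ip\to\bigvee_{j\in J}\Box^jp$, where $I$ and $J$ are nonempty finite sets of natural numbers.

\begin{thm}\label{Class}
Let $L=\K+\Gamma$ be non-degenerate, and assume one of the following:
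\begin{itemize}
\item[(i)] each member of $\Gamma$ is a Lemmon--Scott axiom, a reduction principle provable in $\SF$, or a box clause;
\item[(ii)] $\Gamma$ consists of a single reduction principle.
\end{itemize}
Then $L$ is a Friedman--Sheard logic if and only if $L\supseteq\wK_k$ for some $k$.
When $\Gamma$ consists of reduction principles, this holds if and only if $\Gamma$ contains a transitivity principle.
\end{thm}
\begin{proof}
Each transitivity principle yields the axiom of some $\wK_k$, and Theorem \ref{Weak} gives the ``if'' parts.
For the converses, assume that $\Gamma$ contains no transitivity principle, and no box clause that yields the axiom of some $\wK_k$.
We show that $L$ is not a Friedman--Sheard logic.

By Lemma \ref{Degenerate}, no reduction principle in $\Gamma$ has the form (D), even up to duality.
In case (ii), the principle therefore belongs to $L^*$ or has the form (E) up to duality.
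So Theorem \ref{Star} or Lemma \ref{Exceptional} applies.

In case (i), we show $\Gamma\subseteq L^*$; then Theorem \ref{Star} finishes the proof.
In a Lemmon--Scott axiom $Mp\to Np$, the type of $M$ is not $\Box\Diamond$ and that of $N$ is not $\Diamond\Box$.
So neither the axiom nor its dual has the form (E).
No principle of the form (E) is provable in $\SF$, since it fails in the two-element reflexive chain when $p$ is true only at the root.
Hence the Lemmon--Scott axioms and the $\SF$-provable reduction principles in $\Gamma$ are increasing, and belong to $L^*$.

Finally, consider a box clause in $\Gamma$, and put $i:=\max I$ and $j:=\min J$.
If $i\geq2$ or $j\leq i$, then the clause follows from the axiom $\Box^ip\to\Box^jp$ of $L^*$.
If $i=1<j$, then it implies the axiom of some $\wK_k$.
If $i=0<j$, the same is true after substituting $\Box p$ for $p$.
The last two cases are excluded by our assumption.
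\end{proof}

\subsection{Arbitrary finite axiomatizations}

The criterion of Theorem \ref{Class} is $\Sigma^0_1$ in a finite axiomatization.
We now show that nothing of this kind is possible for all logics.
The encoding of grids by commuting modalities and the use of variable-free markers are standard tools in undecidability proofs (see \cite{BRV01,CZ97}).

A \textit{tiling system} consists of a finite set $D=\{1,\ldots,n\}$, relations $H,V\subseteq D^2$, and an element $d_0\in D$.
A \textit{tiling} is a map $f:\omega^2\to D$ such that $f(0,0)=d_0$ and, for all $i$ and $j$,
\[
(f(i,j),f(i+1,j))\in H,\qquad(f(i,j),f(i,j+1))\in V.
\]
We rely on two known results.
The set of indices of $\Pi^0_1$ subclasses of $2^\omega$ having a recursive member is $\Sigma^0_3$-complete (see \cite{CR98}).
From such an index one can compute a tiling system whose tilings are recursively homeomorphic to the class (Hanf \cite{Han74}; see \cite[Section 2]{JV13}).
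Its tilings are the space-time diagrams of the infinite runs of an oracle machine with one-way infinite tapes.
Consequently, the set of tiling systems without a recursive tiling is $\Pi^0_3$-hard.

\begin{thm}\label{Complete}
The set of formulas $A$ such that $\K+A$ is a Friedman--Sheard logic is $\Pi^0_3$-complete.
So is its intersection with $\KF$.
\end{thm}
\begin{proof}
Both $\MDP$ and $\MEP$ are $\Pi^0_2$ in an index of an r.e.~theory.
Quantifying over all r.e.~extensions of $\PA(\K+A)$, we see that both sets are $\Pi^0_3$.

Let a tiling system be given, and let $C$ be the identity relation on $D$.
We may assume that $H$, $V$ and $C$ are pairwise disjoint, and that $d_0$ is not the second component of any pair in $H\cup V$.
To arrange this, attach the parities of both coordinates to the tiles, and use a fresh copy of $d_0$ at the origin.
For $i\leq n$, $d\in D$ and $E\in\{H,V,C\}$, put
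\begin{align*}
m_i&:\equiv\Diamond^i\top\land\Box^{i+1}\bot,&
t_d&:\equiv\Diamond m_d\land\bigwedge_{i\leq n,\ i\neq d}\neg\Diamond m_i,\\
o&:\equiv t_{d_0},&
\dia E\varphi&:\equiv\bigvee_{(d,e)\in E}\bigl(t_d\land\Diamond(t_e\land\varphi)\bigr).
\end{align*}
Thus $m_i$ says that the longest path from the current point has length $i$.
The formulas $t_d$ are pairwise incompatible.
A point satisfying $t_d$ is said to have \textit{tile} $d$.
The formula $\dia E\varphi$ is the diamond for the \textit{$E$-edges}, that is, the edges whose pair of tiles belongs to $E$.

Let $A$ be the conjunction of the following formulas, for $E\in\{H,V\}$ and $d\in D$, and let $L:=\K+A$.
\begin{itemize}
\item[(A1)] $t_d\to\dia E\top$\quad and\quad $\dia Ep\land\dia Eq\to\dia E(p\land q)$;
\item[(A2)] $\dia H\dia Vp\leftrightarrow\dia V\dia Hp$;
\item[(A3)] $\dia C\dia Ep\to\dia E\dia Cp$;
\item[(A4)] $\Diamond(o\land p)\land\Diamond(o\land q)\to\Diamond(\dia Cp\land\dia Cq)$;
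\item[(A5)] $\Diamond o\lor(\Box p\to\Box\Box p)$.
\end{itemize}
Since $\KF\vdash\Diamond m_d\to\Diamond m_0$, every $t_d$ is refutable in $\KF$.
Hence $A\in\KF$.
We prove that $L$ is a Friedman--Sheard logic if and only if there is no recursive tiling.

Put $c_{ijd}:\equiv\dia H^i\dia V^jt_d$, and let $T$ be any consistent extension of $\PA(L)$.
By (A1), each $T$-world with a tile has exactly one $H$-successor and exactly one $V$-successor.
By (A2), these two functions commute.
So each $T$-world $u$ containing $o$ generates a grid of worlds $u_{ij}$ with $u_{00}=u$.
Their tiles form a tiling $f_u$, and $f_u(i,j)=d$ if and only if $c_{ijd}\in u$.

\textit{Suppose that there is no recursive tiling.}
Let $T$ be a consistent r.e.~extension of $\PA(L)$ with $\MDP$.
By (A3), $T\vdash\dia Cc_{ijd}\to c_{ijd}$.
By (A1), $c_{ijd}$ and $c_{ije}$ are incompatible for $d\neq e$.
Hence (A4) gives
\[
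T\vdash\Box\neg(o\land c_{ijd})\lor\Box\neg(o\land c_{ije})\qquad(d\neq e).
\]
If some $T$-world $u$ contained $o$, then by $\MDP$, $T$ would refute $o\land c_{ije}$ for exactly those $e$ different from $f_u(i,j)$.
Then $f_u$ would be recursive.
Therefore $T\vdash\neg o$, and so $T\vdash\neg\Diamond o$.
By (A5), $T$ extends $\PA(\KF)$, and it has $\MEP$ by Theorem \ref{Weak}.

\textit{Suppose that $f$ is a recursive tiling.}
Let
\[
U:=\PA(L)+\{o\to c_{i,j,f(i,j)}\mid i,j\in\omega\}.
\]
This is an r.e.~subtheory of $\PA(\KF)$, and hence of $\PA(\Ver)$.
We verify the hypothesis of Proposition \ref{Criterion}, with $T$ as there.
Given a finite $F\subseteq X_T$, let $F_o:=\{u\in F\mid o\in u\}$.
Then $f_u=f$ for all $u\in F_o$.
Add new points $z_0,\ldots,z_n$, $w$, and $g_{ij}$ for $i,j\in\omega$, with
\begin{align*}
R(z_i)&:=\{z_l\mid l<i\},\qquad R(w):=F\cup\{g_{00},z_0\},\\
R(g_{ij})&:=\{g_{ij},\,g_{i+1,j},\,g_{i,j+1},\,g_{00},\,z_{f(i,j)}\}\cup\{u_{ij}\mid u\in F_o\}.
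\end{align*}
Each new point sees finitely many old points, and $w$ sees all members of $F$.

The points $z_i$ and $w$ have no tile, since each of them either sees $z_0$ or sees nothing.
So (A1)--(A3) are valid at them.
The point $z_i$ satisfies $m_i$, and every successor of $g_{ij}$ other than $z_{f(i,j)}$ begins an infinite path.
Thus $g_{ij}$ has tile $f(i,j)$.
By our assumptions on the tiling system, its only $H$-successor is $g_{i+1,j}$ and its only $V$-successor is $g_{i,j+1}$.
Its $C$-successors are $g_{ij}$ and the worlds $u_{ij}$ with $u\in F_o$.
So (A1)--(A3) are valid at $g_{ij}$ as well.

Any point satisfying $o$ and seen by a new point lies in $\{g_{00}\}\cup F_o$, and hence is a $C$-successor of $g_{00}$.
The points $w$ and $g_{ij}$ see $g_{00}$, so (A4) and (A5) are valid at them.
The points $z_i$ form a transitive frame without tiles, so (A4) and (A5) are valid there too.
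Finally, $g_{00}$ is the only new point forcing $o$, and it forces every $c_{i,j,f(i,j)}$.
By Proposition \ref{Criterion}, $T$ has $\MDP$ but not $\MEP$.
\end{proof}

\section{Applications}\label{Sec:App}

We now solve the remaining problems of \cite{KO}.
All theories in this section extend $\PA(\KF)$.
Put
\[
U_0:=\PA(\K)+\Box\Box\bot,\qquad\theta_n:\equiv\bigvee_{i\leq n}\Box\neg\sigma(\num i).
\]
Note that $U_0$ extends $\PA(\GL)$.
The use of L\"ob's theorem below is adapted from \cite[Proposition 4.14]{KO}.

\begin{prop}\label{Sep}
Let $n\geq2$. None of the following theories proves $\Box\bot$.
\begin{enumerate}
\item $U_0+\theta_n$ has $\B^n$-$\DP$ but not $\B^{n+1}$-$\DP$.
\item $U_0+(\theta_n\lor\PR_{U_0}(\gn{\theta_n}))$ has $\B^n$-$\DP$ but is not $\DB$-$\DC$.
\item $U_0+\exists x\Box\neg\sigma(x)$ has $\DB$-$\DP$ but is not $\SB$-$\DC$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T$ be one of these theories.
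Call a world \textit{blind} if it contains $\Box\bot$.
Let $F$ be a finite set of blind $T$-worlds, of size at most $n$ in Clauses 1 and 2.
A new point $w$ with $R(w)=F$ forces the axioms of $T$, since each member of $F$ contains at most one $\sigma(\num i)$.
If $T\nvdash\Box\varphi$, then some blind $T$-world omits $\varphi$, because $T\vdash\Box\Box\bot$.
By Lemma \ref{Sound} and Fact \ref{KOfacts}.4, the positive assertions follow.

Since $T$ is a subtheory of $\PA(\Ver)$, for each $i$ there is a blind $T$-world $b_i$ containing $\sigma(\num i)$.
Taking $F=\{b_i\}$ shows $T\nvdash\Box\neg\sigma(\num i)$.
This gives $T\nvdash\Box\bot$ and completes Clause 1.

In Clause 3, it follows from $\DB$-$\DP$ that no $\theta_p$ is provable.
Take the sentence $\psi$ from the proof of Theorem \ref{NoAx}, with $\varphi(x):\equiv\Box\neg\sigma(x)$.
As shown there, $T\vdash\psi\lor\PR_T(\gn\psi)$, while $T\vdash\psi$ would give $T\vdash\theta_p$ for some $p$.
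So $T$ is not $\SB$-$\DC$.

In Clause 2, a new point seeing exactly $b_0,\ldots,b_n$ shows $U_0\nvdash\theta_n$.
So $\PR_{U_0}(\gn{\theta_n})$ is false, and it is unprovable in $T$ by conservativity.
If $T\vdash\theta_n$, then $U_0\vdash\PR_{U_0}(\gn{\theta_n})\to\theta_n$ by Fact \ref{KOfacts}.3, and L\"ob's theorem gives $U_0\vdash\theta_n$.
Hence $T\nvdash\theta_n$.
Thus $(\DB,\Sigma_1)$-$\DP$ fails, and Fact \ref{KOfacts}.5 applies.
\end{proof}

Clause 1 solves \cite[Problem 7.1]{KO}, whose first part we read as asking for $\B$-$\DP$ without $\DB$-$\DP$.
Clause 3 solves \cite[Problem 7.2]{KO}.
The next two propositions solve \cite[Problems 7.5 and 7.4]{KO}, respectively.

\begin{prop}\label{DCnoDP}
The theory $T:=\PA(\SF)+\theta_1$ is consistent, closed under box elimination and $\SB$-$\DC$, but it does not have $\B$-$\DP$.
\end{prop}
\begin{proof}
Box elimination follows from $\Box p\to p$.
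As $T$ is a subtheory of $\PA(\Triv)$, it proves neither disjunct of $\theta_1$.

Let $\alpha$ be an unprovable $\SB$ sentence, and take a $T$-world $u$ omitting it.
Add a new point $w$ with $R(w)=\{w\}\cup R_T(u)$.
The resulting frame is reflexive and transitive.
For some $i\leq1$ we have $\Box\neg\sigma(\num i)\in u$, and then $w\Vdash\Box\neg\sigma(\num i)$.
So $w$ forces all theorems of $T$, including $\alpha\to\Box\alpha$.
Since $w$ sees $u$, it does not force $\alpha$.
Nor does it force the false sentence $\PR_T(\gn\alpha)$.
Hence $T\nvdash\alpha\lor\PR_T(\gn\alpha)$.
\end{proof}

\begin{prop}
There is an r.e.~theory between $\PA(\KF)$ and $\PA(\GL)$ which is not $\LB$-sound.
\end{prop}
\begin{proof}
Let $\lambda:\equiv\sigma(\num0)\lor(\Box\Diamond\top\to\Box\bot)$ and $T:=\PA(\KF)+\Box\lambda$.
The second disjunct of $\lambda$ is a theorem of $\GL$, so $T$ is a subtheory of $\PA(\GL)$.
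It is also a subtheory of $\PA(\Triv)+\sigma(\num0)$, which is consistent by Fact \ref{KOfacts}.2 and \ref{KOfacts}.3.
A world $u$ of the latter theory is a final $T$-world.
A new point $w$ with $R(w)=\{u\}$ forces the axioms of $T$, but does not force $\lambda$.
So $T\vdash\Box\lambda$ and $T\nvdash\lambda$.
Hence $\pi_T(\Box\lambda)$ is false.
\end{proof}

\begin{cor}
For r.e.~extensions of $\PA(\KF)$ not proving $\Box\bot$, one property in Figure \ref{Fig} implies another only if there is a directed path from the first to the second.
\end{cor}
\begin{proof}
By \cite[Propositions 6.24 and 4.14]{KO}, $\SB$-$\DP$ does not imply $\MDP$, and $\Sigma_1$-soundness does not imply $\B$-$\DC$.
Propositions \ref{Sep} and \ref{DCnoDP} give the following non-implications:
\begin{gather*}
\B^n\text{-}\DP\not\Rightarrow\B^{n+1}\text{-}\DP,\qquad\B^n\text{-}\DP\not\Rightarrow\DB\text{-}\DC,\\
\DB\text{-}\DP\not\Rightarrow\SB\text{-}\DC,\qquad\SB\text{-}\DC\not\Rightarrow\B\text{-}\DP.
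\end{gather*}
Any implication not given by a path, composed with arrows of the figure, would contradict one of these six statements.
\end{proof}

\section{Problems}\label{Sec:Prob}

Theorem \ref{Class} covers every single reduction principle, and its proof covers every set of principles in which the form (E) and its dual do not occur.
We have not been able to treat principles of the form (E) in combination with others.

\begin{prob}
Suppose that a non-degenerate Friedman--Sheard logic is axiomatized by a set of reduction principles.
Must it contain some $\wK_k$?
\end{prob}

Theorem \ref{NoAx} needs no modal axiom, but the results of Section \ref{Sec:MDP} use normality.

\begin{prob}
For which non-normal modal logics does the analogue of Theorem \ref{Rule} hold?
\end{prob}

\end{document}
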